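\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\psp}{\vspace{0.3cm}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ptl}{\partial}
\newcommand{\cyc}{\mathfrak{S}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\begin{center}{\LARGE \bf A Short Proof of the Correspondence between}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}{\LARGE \bf Hamiltonian Superoperators and NX-Bialgebras}\end{center}

\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small Xu classified the Hamiltonian superoperators of super KdV type in terms of NX-bialgebras with an invariant bilinear form. We give a short proof of this theorem, starting from the definition of a Hamiltonian superoperator. The axioms are read off from the eight terms of the Jacobi identity for a single odd element, and one of the original axioms turns out to be redundant. The same method gives short proofs of Xu's theorems on fermionic Novikov algebras and on induced Lie superalgebras.}

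\section{Introduction}

Hamiltonian operators became objects of algebra with the formal variational calculus of Gel'fand and Dikii [GDi]. Gel'fand and Dorfman [GDo1] and Balinskii and Novikov [BN] showed that the homogeneous first-order operators that are linear in the fields are governed by Novikov algebras. Xu [X1-2] carried the theory over to supervariables. The principal result of [X2], its Theorem 3.1, describes the Hamiltonian superoperators of super KdV type by means of ``NX-bialgebras.'' Its proof starts from a criterion whose verification is referred to [X1]. It then expands that criterion over several pages, extracts twenty-three equations, and reduces them to the axioms. We know of no other proof.

In this paper, we prove the same theorem, for an arbitrary index set and a possibly degenerate form, without quoting any earlier result. We integrate by parts before composing the operator with itself, which turns it into a bracket with three terms. We then test the Jacobi identity on one odd element, which removes the cyclic sum and all variable signs. What remains is an expression with eight terms in four independent groups, each of which is an axiom, together with an expression with three terms that controls the bilinear form. The other two main theorems of [X2] follow from the same preparation.

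The general ideas that we use are known. The correspondence between affine Hamiltonian operators and Lie algebras with a 2-cocycle goes back to Gel'fand and Dorfman [GDo2]; see [K] and [X3] for super versions. The first half of our proof of Theorem 2.2 adapts the argument of [GDo1], as do [X1] and [X3]. Testing the Jacobi identity with variables of reversed parity is the method of functional multivectors [O]. Kersten, Krasil'shchik and Verbovetsky [KKV] used such variables for the scalar supersymmetric KdV equation. Yaz\i c\i, O\u{g}uz and O\u{g}uz [YOO] used them to find sufficient conditions for a multicomponent super KdV operator, written in component fields, to be Hamiltonian. Changing parities by odd constants is also standard (cf. [DM]). Related generalizations of the Neveu-Schwarz algebra appear in [B], and another language for Hamiltonian structures in a supervariable is developed in [HK] and [CS]. Our contribution is the short derivation of the classification in Section 3 and of its companions in Sections 4 and 5.

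We now fix the definitions, following [X2].

The ground field is $\mathbb{R}$. An element in an exponent of $-1$ is homogeneous and stands for its parity. A {\it $D$-algebra} is a unital, associative, supercommutative superalgebra $\R$ with an odd derivation $D$. We write $f'=D^2f$, and $\int f$ for the class of $f$ in $\R/D\R$. The {\it free} $D$-algebra on a set of homogeneous generators $y$ is the free supercommutative algebra on the variables $D^ny$, $n\geq 0$. We call $n$ the {\it order} of $D^ny$.

Let $\A$ be the free $D$-algebra on odd generators $\Phi_\al$, where $\al$ runs over a nonempty set $I$. Let $V$ be a vector space with basis $\{e_\al\mid\al\in I\}$, and let $u\mapsto\Phi_u$ be the linear map sending $e_\al$ to $\Phi_\al$. Put $\LL=\LL_0\oplus\LL_1$ with $\LL_s=(\A_{s+1})^I$. Each $x\in\LL_s$ determines a derivation $\ptl_x$ of $\A$ of parity $s$ by $\ptl_x\Phi_\al=x_\al$ and $\ptl_xD=(-1)^sD\ptl_x$. With
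$$[x,y]=\ptl_xy-(-1)^{xy}\ptl_yx,\eqno(1.1)$$
where derivations act componentwise, $\LL$ is a Lie superalgebra acting on $\A/D\A$. It is paired with $\Omega=\A\otimes V$ by
$$(x|\xi)=\int\sum_\al x_\al\xi_\al\qquad\mbox{for}\;\;x\in\LL,\;\;\xi=\sum_\al\xi_\al e_\al\in\Omega.\eqno(1.2)$$

A {\it matrix differential operator of type} $\iota\in\mathbb{Z}_2$ is given by finite sums $H_{\al,\be}=\sum_la_{\al,\be,l}D^l$ with $a_{\al,\be,l}\in\A_{\iota+l}$. Once $\iota$ is fixed, we grade $\R\otimes V$, for any $D$-algebra $\R$, by giving $fu$ the parity $f+\iota+1$. Then
$$(H\xi)_\al=(-1)^{(\iota+1)\xi}\sum_\be H_{\al,\be}\,\xi_\be\eqno(1.3)$$
defines a parity-preserving map $H:\Omega\rightarrow\LL$. In the notation of [X2], this says that $H^0_{\al,\be}=(-1)^{\iota+1}H^1_{\al,\be}=H_{\al,\be}$. For a trilinear expression $T$, we write
$$\cyc T(x,y,z)=T(x,y,z)+(-1)^{x(y+z)}T(y,z,x)+(-1)^{z(x+y)}T(z,x,y).\eqno(1.4)$$
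The operator $H$ is {\it super skew-symmetric} if the form $B(\xi,\eta)=(H\xi|\eta)$ satisfies
$$B(\xi,\eta)=-(-1)^{\xi\eta}B(\eta,\xi).\eqno(1.5)$$
It is {\it Hamiltonian} if, in addition, $H(\Omega)$ is a subalgebra of $\LL$ and the form $\omega_H(H\xi,H\eta)=B(\xi,\eta)$ is closed:
$$d\omega_H(x,y,z)=\cyc\{\ptl_x\omega_H(y,z)-\omega_H([x,y],z)\}=0\qquad\mbox{for}\;\;x,y,z\in H(\Omega).\eqno(1.6)$$
The differential printed in [X2] contains a further sign for odd forms. We treat $\omega_H$ as even. This is the convention of the criterion with which [X2] carries out the classification (see Remark 2.3), and it agrees with formula (1.7) of [X3].

A {\it Novikov algebra} is an algebra $(V,\circ)$ with the identities
$$(u\circ v)\circ w=(u\circ w)\circ v,\eqno(1.7)$$
$$(u\circ v)\circ w-u\circ(v\circ w)=(v\circ u)\circ w-v\circ(u\circ w).\eqno(1.8)$$
An {\it NX-bialgebra} is a Novikov algebra with a second, commutative product $\times$ such that
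$$(u\times v)\circ w=u\times(v\circ w),\eqno(1.9)$$
$$(u\times v)\times w+u\times(v\times w)=(v\circ u)\times w+u\times(v\circ w)-v\circ(u\times w),\eqno(1.10)$$
\begin{align*}
&(u\times v)\times w-u\times(v\times w)\\
&\qquad=(u\times v)\circ w+w\circ(u\times v)-u\circ(v\times w)-(v\times w)\circ u.\tag{1.11}
\end{align*}
A {\it fermionic Novikov algebra} is an algebra satisfying (1.8) and
$$(u\circ v)\circ w=-(u\circ w)\circ v.\eqno(1.12)$$

Section 2 reduces the Hamiltonian property to two equations in one odd element. Section 3 solves them and so proves the main theorem (Theorem 3.1). Sections 4 and 5, which the main theorem does not need, treat fermionic Novikov algebras and induced Lie superalgebras.

\section{Formal Calculus of Affine Operators}

We begin with an observation on total derivatives. Let $Y$ be a subset of the generators of a free $D$-algebra. Suppose that $F$ involves some variable $D^my$ with $y\in Y$, and let $n$ be the largest such $m$. Then
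$$DF=\sum_{y\in Y}(D^{n+1}y)\frac{\ptl F}{\ptl(D^ny)}+(\mbox{terms of order at most $n$ in $Y$}),\eqno(2.1)$$
and the displayed sum is nonzero. So $DF$ has order exactly $n+1$ in $Y$, and it has degree one in the variables $D^{n+1}y$.
\psp

{\bf Lemma 2.1}. (a) {\it If $K\in\A$ and $\int Kf=0$ for all $f\in\A$ of a given parity, then $K=0$.}

(b) {\it Let $\T$ be the free $D$-algebra on homogeneous generators $t_1,...,t_k$. Let $P,P_\al\in\T$ be linear in each $t_i$, with almost all $P_\al$ zero. Suppose that every parity-preserving substitution $t_i\mapsto f_i\in\A$ takes $W=P+\sum_\al\Phi_\al P_\al$ into $D\A$. Then $P\in D\T$ and all $P_\al=0$.}
\psp

{\it Proof.} (a) Fix $\al$ and a large odd $n$, so that $y=D^n\Phi_\al$ is even. Take $f=y^2$ or $f=y^2D^{n-1}\Phi_\al$, according to the parity. If $K\neq0$, then $Kf$ is quadratic in its variable of highest order, so $Kf\notin D\A$ by (2.1).

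(b) In the free $D$-algebra on all the $\Phi_\al$ and $t_i$, integration by parts gives $W=Kt_k+DF$ with $K$ independent of $t_k$. By (a), every substitution annihilates $K$. Choose $f_i=D^{n_i}\Phi_\al$ with the $n_i$ of the proper parity, large and far apart. This only renames the variables of $K$, so $K=0$ and $W=DF$. Since $W$ contains no $D^m\Phi_\al$ with $m>0$, formula (2.1) with $Y=\{\Phi_\al\mid\al\in I\}$ shows that $F\in\T$. $\qquad\Box$
\psp

From now on, $H$ is {\it affine}, that is, its coefficients have degree at most one in the variables $D^m\Phi_\gm$. Then
$$\sum_\al(H\xi)_\al\eta_\al=C(\xi,\eta)+\sum_{\gm,m}(D^m\Phi_\gm)G_{\gm,m}(\xi,\eta),\eqno(2.2)$$
where, for each parity of $\xi$, the expressions $C$ and $G_{\gm,m}$ are real linear combinations of the products $(D^l\xi_\be)\eta_\al$. We define
$$c(\xi,\eta)=\int C(\xi,\eta),\qquad[\xi,\eta]=\sum_{\gm,m}(-1)^{m(m-1)/2}D^m(G_{\gm,m}(\xi,\eta))\,e_\gm.\eqno(2.3)$$
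These formulas make sense on $\R\otimes V$ for every $D$-algebra $\R$, and $[\xi,\eta]$ has parity $\xi+\eta$.

For $x\in\LL$ and $G\in\A$, integration by parts gives
$$(-1)^{mx}\int(D^mx_\gm)G=(-1)^{m(m-1)/2}\int x_\gm D^mG.$$
Writing $\Phi=(\Phi_\al)\in\LL_0$, we obtain on $\Omega$
$$B(\xi,\eta)=c(\xi,\eta)+(\Phi|[\xi,\eta]),\eqno(2.4)$$
$$(\ptl_x(H\eta)|\zeta)=(x|[\eta,\zeta])+(-1)^xB(\ptl_x\eta,\zeta).\eqno(2.5)$$
In (2.5), the first term arises when $\ptl_x$ acts on the coefficients of $H$. The sign of the second is the product of $(-1)^{\iota x}$, from moving $\ptl_x$ past $H_{\al,\be}$, and $(-1)^{(\iota+1)x}$, from (1.3).

By (2.4) and Lemma 2.1(b), applied with $\xi=t_1u$ and $\eta=t_2v$, the operator $H$ is super skew-symmetric exactly when both $c$ and $[\cdot,\cdot]$ are super skew-symmetric over every $D$-algebra.

Now let $\T$ be the free $D$-algebra on three generators $t_1,t_2,t_3$ of parity $\iota$. A {\it test element} is an element
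$$\tau=t_1u_1+t_2u_2+t_3u_3\in\T\otimes V\qquad\mbox{with}\;\;u_1,u_2,u_3\in V.\eqno(2.6)$$
It is odd for either type.
\psp

{\bf Theorem 2.2}. {\it For a super skew-symmetric affine operator $H$, the following are equivalent:}

(a) {\it $H$ is Hamiltonian;}

(b) {\it $\cyc[[\xi,\eta],\zeta]=0$ and $\cyc c([\xi,\eta],\zeta)=0$ on $\R\otimes V$ for every $D$-algebra $\R$;}

(c) {\it $[[\tau,\tau],\tau]=0$ and $c([\tau,\tau],\tau)=0$ for every test element $\tau$.}
\psp

{\it Proof.} For $\xi,\eta,\zeta\in\Omega$, put
$$J=\cyc B([\xi,\eta],\zeta),\qquad\nabla_\xi\eta=(-1)^\xi\ptl_{H\xi}\eta,\qquad\xi*\eta=\nabla_\xi\eta-(-1)^{\xi\eta}\nabla_\eta\xi.$$
By (2.5), the Leibniz rule and skew-symmetry,
\begin{align*}
\ptl_{H\xi}B(\eta,\zeta)&=B(\xi,[\eta,\zeta])+B(\nabla_\xi\eta,\zeta)-(-1)^{\eta\zeta}B(\nabla_\xi\zeta,\eta),\tag{2.7}\\
([H\xi,H\eta]|\zeta)&=B(\xi,[\eta,\zeta])-(-1)^{\xi\eta}B(\eta,[\xi,\zeta])+B(\xi*\eta,\zeta)\\
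&=B([\xi,\eta]+\xi*\eta,\zeta)-J.\tag{2.8}
\end{align*}
The cyclic sums of (2.7) and (2.8) are $\cyc B(\xi*\eta,\zeta)-J$ and $\cyc B(\xi*\eta,\zeta)-2J$, respectively. Hence $d\omega_H(H\xi,H\eta,H\zeta)=J$ whenever $H(\Omega)$ is a subalgebra. If $J$ vanishes identically, then $H(\Omega)$ is a subalgebra, because (2.8) and Lemma 2.1(a) give $[H\xi,H\eta]=H([\xi,\eta]+\xi*\eta)$. Thus (a) is equivalent to $J=0$. By (2.4),
$$J=\cyc c([\xi,\eta],\zeta)+(\Phi|\,\cyc[[\xi,\eta],\zeta]),$$
so Lemma 2.1(b) shows that $J=0$ is equivalent to (b).

The three terms of a cyclic sum agree when all its arguments equal $\tau$, so (b) implies (c). Assume (c), and let $S$ be either cyclic sum in (b). It is super skew-symmetric in its three arguments, and hence symmetric on odd ones. Since $D$ preserves the degree in each $t_i$, we may take the part of $S(\tau,\tau,\tau)=0$ that is linear in each $t_i$. This gives $6S(t_1u_1,t_2u_2,t_3u_3)=0$. By substitution, $S$ vanishes on odd arguments over every $D$-algebra.

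To treat even arguments, adjoin to $\R$ an odd element $\epsilon$ with $D\epsilon=0$. Formula (1.3) gives $H(\epsilon\xi)=-\epsilon H\xi$, whence $c(\epsilon\xi,\eta)=-\epsilon c(\xi,\eta)$ and $[\epsilon\xi,\eta]=\epsilon[\xi,\eta]$. With skew-symmetry, this yields $S(\epsilon\xi,\eta,\zeta)=\pm\epsilon S(\xi,\eta,\zeta)$. Multiplication by $\epsilon$ is injective on $\R\otimes V$ and on $\R/D\R$. So (b) follows by induction on the number of even arguments. $\qquad\Box$
\psp

{\bf Remark 2.3}. For affine $H$, the equation $J=0$ is the criterion (2.33) of [X2]: the three terms of that criterion, moved to one side, are those of $(-1)^\iota J$. We do not use this fact.
\psp

To apply (c), we put $D(fu)=(Df)u$ and $\tau_n=D^n\tau$. We extend products and multilinear maps from $V$ to $\R\otimes V$ by multiplying the coefficients in the order written. For a trilinear map $p$, this means
$$p(\tau_l,\tau_m,\tau_n)=\sum_{i,j,k}(D^lt_i)(D^mt_j)(D^nt_k)\,p(u_i,u_j,u_k).\eqno(2.9)$$
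We call the multiset $\{l,m,n\}$ the {\it index} of these monomials. Terms of different indices cannot cancel. If $l,m,n$ are distinct, then (2.9) vanishes for all $\tau$ exactly when $p=0$. If just two of them coincide, the condition is that $p$ be symmetric in those two arguments when the corresponding variables are odd, and skew-symmetric when they are even.

\section{Operators of Super KdV Type and NX-Bialgebras}

Let $\cdot$, $\times$, $\circ$ be arbitrary bilinear products on $V$, and let $\la\cdot,\cdot\ra$ be an arbitrary bilinear form. The operators classified in Section 3 of [X2] are those of type 1 with
$$H_{\al,\be}=\la e_\al,e_\be\ra D^5+\Phi_{e_\al\cdot e_\be}D^2+(D\Phi_{e_\al\times e_\be})D+(D^2\Phi_{e_\al\circ e_\be}).\eqno(3.1)$$
For them, (2.3) reads $c(fu,gv)=\la v,u\ra\int(D^5f)g$ and
$$[fu,gv]=f'g\;v\cdot u+D((Df)g)\;v\times u-(fg)'\;v\circ u.\eqno(3.2)$$
Put $\mu(u,v)=u\cdot v+u\times v-u\circ v-v\circ u$. Then
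\begin{align*}
[fu,gv]+(-1)^{fg}[gv,fu]&=f'g\,\mu(v,u)+fg'\mu(u,v)\\
&\quad+(-1)^f(Df)(Dg)(u\times v-v\times u),\\
c(fu,gv)+(-1)^{fg}c(gv,fu)&=(\la v,u\ra-\la u,v\ra)\int(D^5f)g.
\end{align*}
The last integral is not identically zero, by Lemma 2.1(a). So $H$ is super skew-symmetric if and only if
$$u\cdot v=u\circ v+v\circ u-u\times v,\qquad u\times v=v\times u,\qquad\la u,v\ra=\la v,u\ra.\eqno(3.3)$$
We assume (3.3) from now on. Then
$$[\xi,\eta]=\xi'\circ\eta-(-1)^{\xi\eta}\eta'\circ\xi-(-1)^\xi D\xi\times D\eta,\qquad c(\xi,\eta)=\int\la D^5\xi,\eta\ra.\eqno(3.4)$$

Let $\tau$ be a test element and $Q=[\tau,\tau]$. The coefficients of $\tau_0,\tau_2,\tau_4$ are odd, and those of $\tau_1,\tau_3$ are even. Thus
\begin{align*}
Q&=2\tau_2\circ\tau_0+\tau_1\times\tau_1,\\
DQ&=2(\tau_3\circ\tau_0-\tau_2\circ\tau_1+\tau_2\times\tau_1),\tag{3.5}\\
Q'&=2(\tau_4\circ\tau_0+\tau_2\circ\tau_2+\tau_3\times\tau_1).
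\end{align*}
By Theorem 2.2, it remains to solve $[Q,\tau]=0$ and $c(Q,\tau)=0$.
\psp

{\it The first equation.} Since $[Q,\tau]=Q'\circ\tau_0-\tau_2\circ Q-DQ\times\tau_1$, we have
\begin{align*}
\tfrac12[Q,\tau]={}&(\tau_4\circ\tau_0)\circ\tau_0\\
&+(\tau_2\circ\tau_2)\circ\tau_0-\tau_2\circ(\tau_2\circ\tau_0)\\
&+(\tau_1\times\tau_3)\circ\tau_0-\tau_1\times(\tau_3\circ\tau_0)\\
&+(\tau_2\circ\tau_1)\times\tau_1-(\tau_2\times\tau_1)\times\tau_1-\tfrac12\,\tau_2\circ(\tau_1\times\tau_1).\tag{3.6}
\end{align*}
The four lines have different indices, so they must vanish separately, and the rule following (2.9) applies to each. The first line vanishes for all $\tau$ exactly when $(u\circ v)\circ w$ is symmetric in $v,w$, which is (1.7). The second vanishes exactly when the associator is symmetric in its first two arguments, which is (1.8). The third is (1.9). The fourth vanishes exactly when its symmetrization in the last two arguments does, that is,
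$$v\circ(u\times w)=(v\circ u-v\times u)\times w+(v\circ w-v\times w)\times u,\eqno(3.7)$$
which is (1.10).

Axiom (1.11) follows from these. Indeed, by (3.3) it says that $(u\times v)\cdot w=(v\times w)\cdot u$. Expanding $w\circ(u\times v)$ by (3.7) and using (1.9), we find
\begin{align*}
(u\times v)\cdot w={}&(u\times v)\circ w+(v\times w)\circ u+(w\times u)\circ v\\
&-(u\times v)\times w-(v\times w)\times u-(w\times u)\times v,\tag{3.8}
\end{align*}
and the right side is cyclically invariant. Hence $[Q,\tau]=0$ for all $\tau$ if and only if $(V,\circ,\times)$ is an NX-bialgebra.
\psp

{\it The second equation.} Put $p(u,v,w)=\la u\circ v,w\ra$ and $q(u,v,w)=\la u\times v,w\ra$. Integration by parts gives $c(Q,\tau)=\int\la Q',\tau_3\ra=2\int E$, where
$$E=p(\tau_4,\tau_0,\tau_3)+p(\tau_2,\tau_2,\tau_3)+q(\tau_3,\tau_1,\tau_3).\eqno(3.9)$$
We claim that $E\in D\T$ for all $\tau$ if and only if $p$ is totally symmetric and $p=2q$. If these conditions hold, then the middle term of (3.9) is zero and $E=D(q(\tau_3,\tau_0,\tau_3))$.

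Conversely, let $E=DF$. We may take $F$ cubic, with the orders in each monomial adding up to 6. By (2.1), no order exceeds 3, so the possible indices are $\{3,3,0\}$, $\{3,2,1\}$ and $\{2,2,2\}$. The second does not occur, again by (2.1), because $E$ has no term of index $\{4,2,1\}$. Thus
$$F=\sum_{i,j,k}\{r_{ijk}(D^3t_i)t_j(D^3t_k)+s_{ijk}t_i't_j't_k'\}$$
with $r_{ijk}=r_{kji}$ and $s_{ijk}$ alternating, and
$$DF=\sum_{i,j,k}\{2r_{ijk}(D^4t_i)t_j+3s_{ijk}t_i't_j'+r_{ijk}(D^3t_i)(Dt_j)\}D^3t_k.$$
Write $p_{ijk}=p(u_i,u_j,u_k)$, and likewise for $q$. Comparison with (3.9) gives
$$p_{ijk}=2r_{ijk},\qquad p_{ijk}-p_{jik}=6s_{ijk},\qquad q_{ijk}+q_{kji}=2r_{ijk}.\eqno(3.10)$$
By the first relation, $p_{ijk}=p_{kji}$. Summing the second over cyclic permutations therefore gives $s=0$, so $p$ is totally symmetric. Since $\times$ is commutative, the third relation reads $q_{ijk}+q_{jki}=p_{ijk}$. Together with its two cyclic shifts, it gives $2q=p$. This proves the claim.

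Since $q$ is symmetric in its first two arguments, the conditions in the claim amount to $p(u,v,w)=p(v,w,u)=2q(u,v,w)$. We have thus proved Theorem 3.1 of [X2], with one addition.
\psp

{\bf Theorem 3.1}. {\it The operator (3.1) is Hamiltonian if and only if $(V,\circ,\times)$ is an NX-bialgebra, the form $\la\cdot,\cdot\ra$ is symmetric, and}
$$u\cdot v=u\circ v+v\circ u-u\times v,\qquad\la u\circ v,w\ra=\la u,v\circ w\ra=2\la u\times v,w\ra\eqno(3.11)$$
{\it for all $u,v,w\in V$. Moreover, axiom (1.11) is a consequence of (1.9), (1.10) and the commutativity of $\times$.}
\psp

The total symmetry of $p$ is also the known condition for a third-order cocycle in the bosonic theory (cf. [SS]).
\psp

{\bf Example}. Take $V=\mathbb{R}e$ with $e\times e=e$, $e\circ e=\lambda e$ and $\la e,e\ra=1$. Then (3.7) reads $\lambda=2(\lambda-1)$, so $\lambda=2$ and $e\cdot e=3e$. The operator is the super KdV operator $D^5+3\Phi D^2+(D\Phi)D+2\Phi'$, and (3.4) is the contact bracket $2f'g-2fg'-(-1)^f(Df)(Dg)$.

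\section{Operators of Type 0 and Fermionic Novikov Algebras}

Given two products $\circ$ and $\times$ on $V$, let $H$ be the operator of type 0 with
$$H_{\al,\be}=(D\Phi_{e_\al\circ e_\be})+\Phi_{e_\al\times e_\be}D.\eqno(4.1)$$
The following is Theorem 4.1 of [X2].
\psp

{\bf Theorem 4.1}. {\it The operator (4.1) is Hamiltonian if and only if $(V,\circ)$ is a fermionic Novikov algebra and $u\times v=v\circ u-u\circ v$ for all $u,v\in V$.}
\psp

{\it Proof.} Here $fu$ has parity $f+1$, the form $c$ is zero, and
$$[fu,gv]=-(-1)^f\{D(fg)\;v\circ u+(Df)g\;v\times u\}.\eqno(4.2)$$
With $\nu(u,v)=u\times v+u\circ v-v\circ u$, we get
$$[fu,gv]+(-1)^{(f+1)(g+1)}[gv,fu]=f(Dg)\,\nu(u,v)-(-1)^f(Df)g\,\nu(v,u).$$
So super skew-symmetry means $\nu=0$. In that case,
$$[\xi,\eta]=(-1)^\xi D\xi\circ\eta-(-1)^{\xi\eta+\eta}D\eta\circ\xi.\eqno(4.3)$$
For a test element, the coefficients of $\tau_0,\tau_2$ are now even and those of $\tau_1$ are odd. We have $[\tau,\tau]=-2\tau_1\circ\tau_0$ and
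$$-\tfrac12[[\tau,\tau],\tau]=(\tau_2\circ\tau_0)\circ\tau_0-\{(\tau_1\circ\tau_1)\circ\tau_0-\tau_1\circ(\tau_1\circ\tau_0)\}.\eqno(4.4)$$
The first term vanishes for all $\tau$ exactly when (1.12) holds, and the expression in braces exactly when (1.8) holds. Theorem 2.2 completes the proof. $\qquad\Box$

\section{The Associated Lie Superalgebras}

Let $H$ be a Hamiltonian operator of type 1 whose coefficients are linear in the $D^m\Phi_\gm$, and fix an integer $N$. Let $L$ be the superspace with even basis vectors $\phi_\al(n)$ and odd basis vectors $\phi_\al(n+\frac12)$, for $\al\in I$ and $n\in\mathbb{Z}$. For an even variable $z$ and an odd variable $\theta$, set
$$\phi_\al(\theta,z)=\sum_{n\in\mathbb{Z}}\{\phi_\al(n)\theta+\phi_\al(n+\tfrac12)\}z^{-n-N-1}.\eqno(5.1)$$
Odd variables, and derivatives with respect to them, anticommute with odd elements of $L$. Let $H^\phi_{\al,\be}$ be obtained from $H_{\al,\be}$ by replacing $\Phi_\gm$ with $\phi_\gm(\theta_1,z_1)$ and $D$ with $\theta_1\ptl_{z_1}+\ptl_{\theta_1}$. The bracket on $L$ introduced in (5.13) of [X2] is
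$$[\phi_\al(\theta_1,z_1),\phi_\be(\theta_2,z_2)]=H^\phi_{\al,\be}(z_2^{-1}\Delta),\qquad\Delta=(\theta_1-\theta_2)\sum_{m\in\mathbb{Z}}z_1^mz_2^{-m}.\eqno(5.2)$$
The left side is expanded by the rule $[aF,bG]=(-1)^{Fb}[a,b]FG$, for $a,b\in L$ and functions $F,G$ of the variables. The next statement contains Theorem 5.3 of [X2].
\psp

{\bf Theorem 5.1}. {\it The bracket (5.2) makes $L$ a Lie superalgebra. It is isomorphic to $\R\otimes V$ with the bracket (2.3), where $\R=\mathbb{R}[z,z^{-1}][\theta]$ and $D=\theta\ptl_z+\ptl_\theta$.}
\psp

{\it Proof.} By Theorem 2.2, $\R\otimes V$ is a Lie superalgebra. Let $\mathrm{Res}$ denote the coefficient of $z^{-1}\theta$, with $\theta$ written on the right, and put $\rho(fe_\al)=\mathrm{Res}\,\phi_\al(\theta,z)f$. Then $\rho$ sends $z^{n+N}e_\al$ to $\phi_\al(n)$ and $z^{n+N}\theta e_\al$ to $\phi_\al(n+\frac12)$, so it is a parity-preserving linear bijection onto $L$. Since $\mathrm{Res}$ annihilates the image of $D$, the integration by parts leading to (2.4) gives, with $(\theta,z)=(\theta_1,z_1)$,
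$$\mathrm{Res}\,(H^\phi_{\al,\be}g)f=\rho[ge_\be,fe_\al]=-(-1)^{fg}\rho[fe_\al,ge_\be].\eqno(5.3)$$

Multiply (5.2) on the right by $g(\theta_2,z_2)f(\theta_1,z_1)$ and take the coefficient of $z_1^{-1}z_2^{-1}\theta_1\theta_2$. The left side gives $(-1)^{fg+f+g}[\rho(fe_\al),\rho(ge_\be)]$. In $z_2^{-1}\Delta\,g(\theta_2,z_2)$, the coefficient of $z_2^{-1}\theta_2$ is $-(-1)^gg(\theta_1,z_1)$. So the right side gives $-(-1)^{f+g}\,\mathrm{Res}\,(H^\phi_{\al,\be}g)f$. By (5.3), $\rho$ preserves brackets. $\qquad\Box$
\psp

{\bf Remark 5.2}. Remark 5.4(b) of [X2] leaves open how linear Hamiltonian superoperators of type 0 are related to Lie superalgebras. Theorem 2.2 covers this type too: such an operator makes $\R\otimes V$ a Lie superalgebra in which $fu$ has parity $f+1$. For a fermionic Novikov algebra, the bracket is (4.3).

\vspace{0.7cm}

\noindent{\Large \bf References}

\begin{description}

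\item[{[B]}] A. A. Balinskii, Classification of the Virasoro, the Neveu-Schwarz, and the Ramond-type simple Lie superalgebras, {\it Funct. Anal. Appl.} {\bf 21} (1987), 308-309.

\item[{[BN]}] A. A. Balinskii and S. P. Novikov, Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras, {\it Soviet Math. Dokl.} {\bf 32} (1985), 228-231.

\item[{[CS]}] S. Carpentier and U. R. Suh, Supersymmetric bi-Hamiltonian systems, arXiv:1911.11843.

\item[{[DM]}] P. Deligne and J. W. Morgan, Notes on supersymmetry (following Joseph Bernstein), In: {\it Quantum Fields and Strings: A Course for Mathematicians}, Vol. 1, Amer. Math. Soc., 1999.

\item[{[GDi]}] I. M. Gel'fand and L. A. Dikii, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, {\it Russian Math. Surveys} {\bf 30:5} (1975), 77-113.

\item[{[GDo1]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, {\it Funct. Anal. Appl.} {\bf 13} (1979), 248-262.

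\item[{[GDo2]}] I. M. Gel'fand and I. Ya. Dorfman, Hamiltonian operators and infinite-dimensional Lie algebras, {\it Funct. Anal. Appl.} {\bf 15} (1981), 173-187.

\item[{[HK]}] R. Heluani and V. G. Kac, Supersymmetric vertex algebras, arXiv:math/0603633.

\item[{[K]}] B. A. Kupershmidt, {\it Elements of Superintegrable Systems}, D. Reidel, 1987.

\item[{[KKV]}] P. Kersten, I. Krasil'shchik and A. Verbovetsky, (Non)local Hamiltonian and symplectic structures, recursions, and hierarchies: a new approach and applications to the $N=1$ supersymmetric KdV equation, arXiv:nlin/0305026.

\item[{[O]}] P. J. Olver, {\it Applications of Lie Groups to Differential Equations}, Springer-Verlag, 1986.

\item[{[SS]}] I. A. B. Strachan and B. M. Szablikowski, Novikov algebras and a classification of multicomponent Camassa-Holm equations, arXiv:1309.3188.

\item[{[X1]}] X. Xu, Hamiltonian superoperators, {\it J. Phys. A: Math. Gen.} {\bf 28} (1995), 1681-1698.

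\item[{[X2]}] X. Xu, Variational calculus of supervariables and related algebraic structures, arXiv:math/9911191.

\item[{[X3]}] X. Xu, Equivalence of conformal superalgebras to Hamiltonian superoperators, arXiv:math/9911178.

\item[{[YOO]}] D. Yaz\i c\i, O. O\u{g}uz and \"O. O\u{g}uz, Multicomponent bi-superHamiltonian KdV systems, arXiv:nlin/0109010.

\end{description}
\end{document}
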